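# A Linear-Time Algorithm for Shortcut Partitions of Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang et al. (FOCS 2023, SODA 2024) proved that every edge-weighted planar graph has a *shortcut partition*: a partition into connected clusters of diameter at most $\Delta$ in which a path of length $\ell$ can be followed in $O(1+\ell/\Delta)$ steps from cluster to cluster. No almost-linear time construction was known. We give a deterministic algorithm that runs in $O(n)$ time, independently of $\Delta$ and of the edge lengths. It yields an $O(n)$ time algorithm for Steiner point removal with constant distortion in planar graphs, and a linear-time additive embedding of planar graphs into graphs of bounded treewidth. Our main tool is the technique of Bose, Gouin, Morin, and Odak for locating Sperner triangles by lowest common ancestor queries in a cotree.

## 1 Introduction

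Let $G$ be a graph with positive edge lengths. We write $\ell(P)$ for the length of a path $P$ and $d_G$ for distance in $G$. Fix a partition of $V(G)$ into *clusters*. A path has *at most $k$ hops* if its vertex sequence can be cut into at most $k$ consecutive subpaths, its *hops*, each of which has its first and last vertex in one cluster. The partition is a *$(\Delta,h)$-shortcut partition* if

1. each cluster induces a connected subgraph of diameter at most $\Delta$; and
2. each path $P$ of $G$ has at most $h(1+\ell(P)/\Delta)$ hops.

The *cluster graph* $\hat G$ is obtained by contracting every cluster. The hops of $P$ give a walk in $\hat G$ that uses only clusters met by $P$.

Shortcut partitions were introduced by Chang, Conroy, Le, Milenković, Solomon, and Than, who require such a walk only for shortest paths. The following theorem is behind their results on tree covers, approximate distance oracles, low-treewidth embeddings, and Steiner point removal.

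**Theorem 1** (Chang et al. [6, 7]). *For every edge-weighted planar graph $G$ and every $\Delta>0$, there is a partition satisfying condition 1 in which any two vertices $u,v$ have the following property. Their clusters are joined in $\hat G$ by a path with $O(1+d_G(u,v)/\Delta)$ edges, all of whose clusters meet one shortest $uv$-path.*

The proofs of Theorem 1 give polynomial-time algorithms. They repeatedly compute shortest paths in a component, remove a neighbourhood of these paths, and recurse, and this recursion need not be balanced. Włodarczyk [22, Section 1.2] points out that no almost-linear time construction of shortcut partitions is known. We resolve this problem for planar graphs, with the optimal running time.

**Theorem 2.** *There is a constant $h$ and a deterministic algorithm that, given an $n$-vertex edge-weighted planar graph and $\Delta>0$, computes a $(\Delta,h)$-shortcut partition in $O(n)$ time.*

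Theorem 2 has the following consequences for a connected $n$-vertex planar graph $G$.

- Given a set of terminals, we can find in $O(n)$ time a weighted minor of $G$ on the terminals that preserves their distances up to a constant factor (Theorem 10). This is the *Steiner point removal* problem, first studied for trees by Gupta [14]. Constant distortion was previously achieved in polynomial time [7]. Near-linear time was known with distortion logarithmic in the number of terminals [9].
- If $G$ has diameter $D$, we can embed $G$ with additive error $\varepsilon D$ into a graph of treewidth $O(\varepsilon^{-4})$ in $O(\varepsilon^{-4}n)$ time (Theorem 11). Treewidth independent of $n$ was previously achieved in polynomial time [12, 6]. The near-linear time embedding of Filtser and Le [11] has treewidth $O(\varepsilon^{-1}(\log\log n)^2)$.

Our partition combines two known constructions. From the tripod partitions of Pilipczuk and Siebertz [19] and Dujmović et al. [8] we take the use of upward paths in one fixed spanning tree. From the buffered cop decomposition of Chang et al. [7], which builds on [1], we take the rule that a part grows when an older part is cut off.

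The running time rests on the insight of Bose, Gouin, Morin, and Odak [4]. The colour boundaries that lead to a Sperner triangle are paths in the cotree, so a few lowest common ancestor queries locate that triangle. Their argument needs the removed vertices to be closed under taking ancestors, and growth destroys this property. A colour boundary may then leave the cotree arbitrarily often. We show how to isolate one stretch of the boundary that stays in the cotree, and how to finish the search there.

Shortcut partitions also exist in every proper minor-closed class [7]. Our algorithm depends on planar duality and does not address these larger classes. We have not tried to optimize $h$.

Section 2 collects notation and data structures. Section 3 describes the partition and proves that it is a shortcut partition. Section 4 computes it in linear time. Section 5 gives the two applications.

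## 2 Preliminaries

**Model of Computation.** We use the word RAM. Edge lengths are positive integers whose sum fits in a word, and $\Delta$ is a ratio of such integers. In this model, a shortest-path forest from any set of sources in an undirected graph can be computed in linear time [20].

**Rounded Lengths.** We may assume $n\ge4$. In $O(n)$ time we embed $G$ in the plane [15] and add edges to obtain a triangulation $G^+$. Let
$$\sigma:=3n,\qquad \lambda:=\Delta/(21n),$$
and let $M$ be the least power of two greater than $\sigma$. The *weight* of an edge $e$ of $G$ is the least power of two that is at least $\max\{1,\ell(e)/\lambda\}$, or $M$ if that is smaller. Added edges have weight $M$. A table of size $O(n)$ gives each weight in constant time.

A path is *short* if its weight is at most $\sigma$. We use two facts.

- **(R1)** Every path of $G$ of length at most $\Delta/21$ is short, since its weight is at most $n+2(\Delta/21)/\lambda=\sigma$.
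- **(R2)** Every edge of weight $w\le\sigma$ belongs to $G$ and has length at most $\lambda w$.

The algorithm reads the lengths only during this rounding. Theorem 2 therefore also holds when the lengths are ratios of word-size integers. In Sections 3 and 4, adjacency and connectivity refer to $G^+$.

**Trees, Duals, and Cotrees.** Let $T$ be a shortest-path tree of $G^+$ with respect to the weights, rooted at a vertex $r$. The *depth* of a vertex is its weighted distance from $r$. An *upward path* is a path in $T$ from a vertex to one of its ancestors.

We identify each edge of the dual of $G^+$ with the edge of $G^+$ that it crosses. The cycles of the dual are then the minimal edge cuts of $G^+$. The edges not in $T$ form a spanning tree $\overline T$ of the dual, the *cotree*.

**Medians.** The *median* of three nodes of a tree is the unique node that lies on all three paths between them. It is the deepest of their three pairwise lowest common ancestors. After $O(n)$ preprocessing [2], medians and distances in $\overline T$ can be found in constant time.

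**Marked Ancestors.** In a fixed rooted tree, marking a node and finding the nearest marked ancestor of a node can both be supported in constant amortized time, after linear preprocessing [16, 21]. Applied to a path, this finds the next marked element of a list. We mark vertices as they are removed. We keep one such structure for $T$, and one for each of the two preorders of $T$ (left-to-right and right-to-left) given by the embedding.

**Growing Balls.** The next lemma lets us run Dijkstra's algorithm locally at constant cost per edge.

**Lemma 3.** *Let $K$ and $Y$ be disjoint vertex sets, where membership in $K$ can be tested in constant time for neighbours of $K$. Suppose we are given the $m$ edges between $Y$ and $K$. Let $S$ be the set of vertices of $K$ that can be reached by a short path that starts in $Y$ and then stays in $K$. Then $S$, with a forest of minimum-weight such paths, can be found in $O(1+m+\sum_{v\in S}\deg v)$ time.*

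*Proof.* Run Dijkstra's algorithm, discarding tentative distances greater than $\sigma$. Following Orlin et al. [17], keep one first-in-first-out queue for each of the $O(\log n)$ edge weights. Each queue receives its keys in non-decreasing order, so the minimum key is at the head of some queue. Store the heads in the structure of Pătraşcu and Thorup [18]. For a set of $O(\log n)$ word-size keys, it supports insertion, deletion, and finding the minimum in constant time. ∎

## 3 Buffered Partitions

We maintain a set $X$ of *removed* vertices. It is partitioned into *supernodes*, and each supernode is partitioned into clusters. A supernode is *older* than those created after it. Initially $X=\{r\}$ is a single supernode and a single cluster.

The *banks* of a component $K$ of $G^+-X$ are the supernodes adjacent to $K$. A *step* on $K$ removes a set $S\subseteq K$, and the components of $K-S$ are the *children* of $K$. If $S$ is empty, the only child is a new copy of $K$.

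A bank of $K$ is *lost* in a child $K'$ if it is not a bank of $K'$. A bank of $K'$ is *active* if it is younger than some bank lost in $K'$. The first component, $G^+-r$, has no active bank.

There are two kinds of step.

**Growth steps.** If $K$ has an active bank, apply Lemma 3 with $Y$ equal to the union of the active banks. Each vertex of $S$ joins the cluster, and hence the supernode, of the vertex of $Y$ from which the forest reaches it.

**Skeleton steps.** Otherwise, $S$ is a *skeleton* of $K$. This means that $S$ is a non-empty connected subset of $K$, is adjacent to every bank of $K$, and is the disjoint union of at most four upward paths. It becomes a new supernode. We cut each of its upward paths into the maximal subpaths on which $\lfloor\mathrm{depth}/\sigma\rfloor$ is constant. Each of these subpaths starts a new cluster and is called the *seed* of that cluster.

Section 4 shows that a skeleton always exists. The process ends with $X=V(G)$, because a growth step that removes nothing is followed by a skeleton step. The set $X$ and all supernodes remain connected throughout. A step on one component does not change the banks of any other.

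Both $K$ and $G^+-K$ are connected, so the edges leaving $K$ form a cycle in the dual. We call this cyclic sequence of edges the *rim* of $K$.

**Lemma 4.** *Each component $K$ has at most three banks, and they are pairwise adjacent. The edges between $K$ and any one bank are consecutive on the rim.*

*Proof.* The banks of a child are banks of its parent, except possibly for a new skeleton, which is adjacent to all banks of the parent. By induction, the banks are pairwise adjacent. Four banks together with $K$ would form a $K_5$-minor.

Suppose the edges to a bank $Y$ are not consecutive. Then four rim edges lead alternately to $Y$ and to the union of the other banks. These two sets are connected and disjoint. They therefore give two disjoint curves outside the rim whose ends alternate around it, which is impossible. ∎

We call the edges between $K$ and a bank the *arc* of that bank.

**Lemma 5.** *Along any chain of components, each a child of the previous one, a supernode is active at most three times. Every vertex is joined to the seed of its cluster by a path in that cluster that has weight at most $3\sigma$ and uses only edges of weight at most $\sigma$.*

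*Proof.* Each time $Y$ is active, a bank older than $Y$ has just been lost. That bank was one of the at most three banks of the component in which $Y$ was created, and a lost bank never returns. This proves the first statement.

A removed vertex adjacent to $K$ is either $r$ or was removed by a step on a proper ancestor of $K$. By induction, a vertex added during the $j$-th growth of $Y$ along its chain is joined to its seed by at most $j$ short paths inside the cluster. ∎

The next lemma is the reason for the growth rule.

**Lemma 6.** *Every short path $P$ has fewer than $97^5$ hops.*

*Proof.* The depths of the vertices of $P$ lie in an interval of length $\sigma$. By Lemma 5, the seed of any cluster that meets $P$ has a vertex whose depth lies in a fixed interval of length $7\sigma$. Each upward path of a skeleton has at most $8$ such seeds. So $P$ meets at most $32$ clusters of each supernode, and at most $96$ of the clusters created or extended by any one step.

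We cut $P$ into hops recursively, treating the removal of $r$ as the first skeleton step. Given a subpath $Q$, consider the first step that removes a vertex of $Q$. Scan $Q$ from its start. On meeting a vertex removed by this step, form a hop that ends at the last vertex of $Q$ placed in the same cluster by this step, and resume scanning after it. This gives at most $96$ hops and leaves at most $97$ *gaps*. The gaps contain no removed vertex, and we recurse on each of them. It suffices to show that the recursion has at most five levels.

Let $P=Q_0,Q_1,Q_2,\ldots$ be a sequence in which $Q_i$ is a gap of $Q_{i-1}$, created by a step $s_i$. Some neighbour of $Q_i$ on $P$ was removed by $s_i$. Let $Y_i$ be the supernode of this neighbour.

Suppose that $Q_{i+1}$ exists. Consider the components that contain $Q_i$, from the one created by $s_i$ to the one on which $s_{i+1}$ is performed. The supernode $Y_i$ is a bank of all of them. It is active in none of them: $P$ is short, so a growth of $Y_i$ would remove all of $Q_i$, and $Q_{i+1}$ would not exist. This has two consequences.

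(a) No bank older than $Y_i$ is lost in any of these components.

(b) $Y_{i+1}$ is younger than $Y_i$. This is clear if $s_{i+1}$ is a skeleton step. If it is a growth step, then $Y_{i+1}$ is active and $Y_i$ is not, while every bank younger than an active bank is active.

By (a), (b), and induction on $i$, the supernodes $Y_1,\ldots,Y_i$ are distinct banks of the component on which $s_{i+1}$ is performed. Lemma 4 gives $i\le3$, so $Q_5$ does not exist. The number of hops is therefore at most $96(1+97+\cdots+97^4)<97^5$. ∎

These lemmas show that the clusters form a shortcut partition. Each seed has weight less than $\sigma$. By Lemma 5 and (R2), each cluster therefore induces a connected subgraph of $G$ of diameter at most $7\sigma\lambda=\Delta$. Any path $P$ of $G$ can be cut greedily into at most $1+21\ell(P)/\Delta$ subpaths of length at most $\Delta/21$. By (R1) and Lemma 6, condition 2 holds with $h=21\cdot97^5$.

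## 4 An $O(n)$-Time Algorithm

The main task is to find a skeleton of a component $K$. If $K$ has one bank, the end in $K$ of any rim edge is a skeleton. If it has two banks, consider two consecutive rim edges that belong to different arcs. Their common end is in $K$ and is a skeleton.

Now suppose that $K$ has three banks $Z$, $A$, and $B$. We will find a skeleton in time proportional to the size of the arc of $Z$, where $Z$ is any bank of our choice.

The *colour* of a vertex in a bank is that bank. The colour of a vertex of $K$ is the supernode that contains its nearest removed ancestor, which is also a bank. Colours are found by marked ancestor queries.

Each component $\tau$ of the forest $T[K]$ is monochromatic. We call it a *$Z$-tree* if its colour is $Z$. The edge from the root of $\tau$ to its parent is the *stem* of $\tau$. A *floor edge* of $\tau$ is an edge of $T$ from a vertex of $\tau$ to a removed child. Floor edges do not occur in the setting of [4], and they are the only obstacle to using the cotree directly.

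Let $e_1,\ldots,e_m$ be the arc of $Z$, ordered so that it is preceded by the arc of $A$ and followed by the arc of $B$. Let $f_0,\ldots,f_m$ be the *arc faces*, where $e_j$ lies between $f_{j-1}$ and $f_j$. Every face with a vertex in $Z$ and a vertex in $K$ is an arc face. The face $f_0$ has one vertex in each of $K,Z,A$, and $f_m$ has one in each of $K,Z,B$.

The *tour* is the following walk in the dual, which we use only in proofs. It starts at $f_0$ and crosses $e_1,\ldots,e_m$ in order, with one exception. When $e_j$ is the stem of a $Z$-tree $\tau$, the tour does not cross $e_j$. Instead it goes from $f_{j-1}$ to $f_j$ around $\tau$, staying close to $\tau$.

Let $F$ be the subgraph of the dual formed by the edges that have an end in $K$ and do not join a vertex of $K$ to its parent. Each edge of $F$ is either a floor edge or an edge of $\overline T$.

**Lemma 7.** *The graph $F$ is a forest and the tour is a walk in $F$. The edges with an end in $K$ and exactly one end of colour $Z$ form the path in $F$ from $f_0$ to $f_m$. The tour crosses each of them once, in their order along this path. Every other edge that it crosses has both ends of colour $Z$.*

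*Proof.* The edges of $G^+-K$, together with the edges from vertices of $K$ to their parents, form a connected spanning subgraph of $G^+$. Every edge cut contains one of these edges and $F$ contains none, so $F$ has no cycle.

The tour crosses no stem and no edge of $T[K]$, so it is a walk in $F$. It crosses each edge of $F$ once for each end of colour $Z$ that the edge has. In a forest, the edges that a walk crosses an odd number of times form the path between its ends. If the walk crosses each of them only once, it does so in order. ∎

Let $t_0,\ldots,t_k$ be the faces of this path, so $t_0=f_0$ and $t_k=f_m$. For $1\le i\le k$, let $b_i$ be the edge between $t_{i-1}$ and $t_i$. Let $b_0$ and $b_{k+1}$ be the edges of $f_0$ and $f_m$, respectively, that have no end in $K$. We call $b_0,\ldots,b_{k+1}$ the *border*.

The *near end* of a border edge is its end of colour $Z$. Its *type* is the colour of its other end. Thus $b_0$ has type $A$ and $b_{k+1}$ has type $B$.

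Each $t_i$ has a vertex in $K$, so all its vertices are coloured. Its two edges with exactly one end of colour $Z$ are $b_i$ and $b_{i+1}$. All near ends lie on the same side of the path. We can therefore pass from a border edge to the faces before and after it, and from $t_i$ to $b_i$ and $b_{i+1}$, in constant amortized time.

The next lemma is our version of the characterization of Sperner triangles in [4]. On a stretch of the border that stays in the cotree, every place where the near end changes tree is a median.

**Lemma 8.** *Let $0\le p<q\le k+1$, and suppose that none of $b_{p+1},\ldots,b_{q-1}$ is a floor edge. Let $p\le i<q$, and suppose that no $Z$-tree contains the near ends of both $b_i$ and $b_{i+1}$. Then $t_i$ is the median in $\overline T$ of $t_p$, $t_{q-1}$, and some arc face.*

*Proof.* By assumption, $t_p,\ldots,t_{q-1}$ is a path in $\overline T$. If $t_i$ is an arc face, take $t_i$ itself as the third node.

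Otherwise $t_i$ has no vertex in $Z$, so the two near ends $u$ and $u'$ lie in distinct $Z$-trees. The edge $uu'$ is the third edge of $t_i$. The tour crosses it twice, once while going around each of the two trees. Between these crossings, the tour stays in the component of $F-uu'$ that does not contain $t_i$. During this time it finishes going around the first tree, and so it visits an arc face.

Follow the path in $F$ from $t_i$ towards that face, and stop at the first arc face $f$. The resulting path starts with $uu'$. Its edges are crossed by the tour and are not border edges, so by Lemma 7 they have both ends of colour $Z$.

A floor edge with both ends of colour $Z$ has its lower end in $Z$. It therefore belongs to the arc, and both of its faces are arc faces. By the choice of $f$, our path contains no such edge. So it is a path in $\overline T$ that leaves $t_p,\ldots,t_{q-1}$ at $t_i$. Hence $t_i$ is the median of $t_p$, $t_{q-1}$, and $f$. ∎

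**Lemma 9.** *The component $K$ has a skeleton $S$ that can be found in $O(m+|S|)$ amortized time.*

*Proof.* Call two border edges a *good pair* if their types differ and either they are consecutive or their near ends lie in the same $Z$-tree. We first find a good pair and then turn it into a skeleton.

**Finding a stretch in the cotree.** We build a list $\mathcal L$ that starts with $b_0$ and ends with $b_{k+1}$. In between, we process $e_1,\ldots,e_m$ in order.

- If $e_j$ is a floor edge whose upper end does not have colour $Z$, append $e_j$.
- If $e_j$ is the stem of a $Z$-tree $\tau$, consider the floor edges of $\tau$ whose lower ends are not in $Z$. If there are any, append the first and the last of them in tour order (only once if they coincide).

The tour meets the floor edges of $\tau$ in one of the two preorders of $T$. In that preorder, the lower end of the first floor edge is the first removed descendant of the root of $\tau$. After a lower end $x$, the next lower end is the first removed descendant of that root that comes after the subtree of $x$.

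We can therefore list the floor edges of $\tau$ from either end, in constant amortized time each. We stop at the first one whose lower end is not in $Z$. Every edge that we skip belongs to the arc of $Z$, and is skipped at most twice. So $\mathcal L$ is built in $O(m)$ amortized time.

By Lemma 7, $\mathcal L$ is a subsequence of the border. Every floor edge of the border either is in $\mathcal L$ or lies between two consecutive entries of $\mathcal L$ that are floor edges of the same $Z$-tree.

Choose consecutive entries $b_p,b_q$ of $\mathcal L$ of types $A$ and $B$, respectively. If they are floor edges of the same $Z$-tree, they are a good pair. Otherwise none of $b_{p+1},\ldots,b_{q-1}$ is a floor edge, and we continue as follows.

**Searching the stretch.** For each of the $m+1$ arc faces $f$, compute the median of $t_p$, $t_{q-1}$, and $f$ in $\overline T$. This median is some $t_i$ with $p\le i<q$, and $i-p$ is its distance from $t_p$. Call each such $i$ a *median index*.

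Let $J$ consist of $p$, $q$, and the numbers $i$ and $i+1$ for every median index $i$. In $O(m)$ amortized time we find the edges $b_j$ with $j\in J$ and their types. Let $x$ be the largest element of $J$ for which $b_x$ has type $A$, and let $y$ be the next element of $J$. Then $b_y$ has type $B$.

If $y=x+1$, then $b_x,b_y$ is a good pair. Otherwise none of $x,\ldots,y-1$ is a median index. By Lemma 8, the near ends of $b_x,\ldots,b_y$ all lie in one $Z$-tree, so again $b_x,b_y$ is a good pair.

**Constructing the skeleton.** Let $ua$ and $u'b$ be the good pair, where $u,u'$ have colour $Z$, $a$ has colour $A$, and $b$ has colour $B$. For $v\in K$, let $U(v)$ be the upward path from $v$ to the root of its component of $T[K]$. For $v\notin K$, let $U(v)$ be empty. Put
$$S:=U(u)\cup U(u')\cup U(a)\cup U(b).$$

Suppose first that $u$ and $u'$ lie in the same $Z$-tree. Then $U(u)\cup U(u')$ is connected and is adjacent to $Z$. If $a\in A$, then $u$ is adjacent to $A$. Otherwise $U(a)$ is adjacent both to $u$ and to $A$. The same holds for $u'$, $b$, and $B$.

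Suppose instead that the two edges are consecutive. Then $u=u'$, and $uab$ is a face with three colours and with a vertex in $K$. Its vertices in $K$ are pairwise adjacent. Each bank either contains a vertex of this face or is adjacent to the path $U(v)$ of one of its vertices.

In both cases $S$ is non-empty, connected, and adjacent to all three banks. It is the disjoint union of the upward paths $U(u)$, $U(u')\setminus U(u)$, $U(a)$, and $U(b)$, some of which may be empty. Following parent pointers finds them in $O(|S|)$ time. ∎

*Proof of Theorem 2.* The preprocessing of Section 2 takes $O(n)$ time. We represent a component by its banks and one edge from each arc. The next or previous edge on a rim is found in constant time by inspecting one face, so an arc can be listed in time proportional to its size.

Say that a step *modifies* the supernode it creates or the banks it grows. Define the *size* of a step on $K$ that removes $S$ as $\sum_{v\in S}\deg v$ plus the number of edges in the active arcs of $K$.

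Each vertex is removed once. Consider an edge from a supernode $Y$ to a vertex $v$ that has not yet been removed. The components that contain $v$ form a chain, so by Lemma 5 this edge lies in an active arc at most three times. The sizes of all steps therefore sum to $O(n)$. It remains to charge all work to these sizes.

**Growth steps.** By Lemma 3, a growth step takes time proportional to its size.

**Identifying subproblems.** After a step on $K$, we list the edges from modified supernodes to $K-S$. Their number is at most the size of the step. Every child has such an edge on its rim.

A child has at most three arcs, so its arcs of modified supernodes form one interval of its rim. From each listed edge not yet visited, we walk along the rim in both directions to the ends of this interval, or until the walk closes up. Each remaining bank appears at an end of the interval. This finds every child exactly once, together with its banks and one edge of each arc. Comparing its banks with those of $K$ gives the active banks.

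**Skeleton steps.** For a component with three banks, apply Lemma 9 with $Z$ equal to a bank modified by the step that created this component. The arcs used in this way by different children of one step are disjoint and were listed after that step. We charge the $O(m)$ term to that step, and the $O(|S|)$ term to the current one. With fewer banks, the skeleton is found by scanning the same arc. Cutting a skeleton into seeds takes $O(|S|)$ time.

The total time is $O(n)$, and Section 3 shows that the output is a $(\Delta,h)$-shortcut partition. ∎

## 5 Applications

### 5.1 Steiner Point Removal

Filtser [10] reduced Steiner point removal to computing a partition at each of a sequence of scales, and Chang et al. [7] adapted his reduction to shortcut partitions. We follow the same plan, but rescale the edges so that a single partition serves all scales.

**Theorem 10.** *There is an $O(n)$ time algorithm that, given a connected $n$-vertex edge-weighted planar graph $G$ and a non-empty set $R\subseteq V(G)$, computes a weighted minor $N$ of $G$ with $V(N)=R$ such that, for all $s,t\in R$,*
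$$d_G(s,t)\le d_N(s,t)\le O(1)\cdot d_G(s,t).$$

*Proof.* Let $\rho(v):=d_G(v,R)$. Give each edge $uv$ of $G-R$ the new length
$$\ell^*(uv):=\ell(uv)/\min\{\rho(u),\rho(v)\}.$$
Compute a $(1,h)$-shortcut partition of $G-R$ with respect to $\ell^*$, and make each terminal a cluster of its own.

We have $\rho(v)\le(1+\ell^*(uv))\rho(u)$ for each edge $uv$ of $G-R$. So $\rho$ changes by a factor of at most $e<3$ along a path of $\ell^*$-length at most $1$. Put $\rho(C):=\min_{v\in C}\rho(v)$. Then each cluster $C$ has $\ell$-diameter at most $3\rho(C)$.

Give each edge $CC'$ of $\hat G$ the length $3\rho(C)+\ell(uv)+3\rho(C')$, where $uv$ is a shortest edge of $G$ between $C$ and $C'$. Distances between terminals in $\hat G$ are then at least those in $G$.

Compute a shortest-path forest in $\hat G$ from the terminals, and let $\delta(C)$ be the distance from $C$ to the nearest terminal. Contract each tree of this forest to its terminal. An edge $CC'$ between different trees gives an edge whose length is that of $CC'$ plus $\delta(C)+\delta(C')$. Keep the shortest edge between each pair of terminals, using radix sort, and call the result $N$. This takes $O(n)$ time, $N$ is a minor of $G$, and $d_N\ge d_G$ on $R$.

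For the upper bound, let $P$ be any path of $G$ that ends at a terminal. Cut $P$ greedily into subpaths $P_1,\ldots,P_k$. Each $P_i$ is either a single terminal, or avoids $R$ and is as long as possible subject to having $\ell^*$-length at most $1$. Let $x_i$ be the first vertex of $P_i$. Then $\rho(x_k)=0$.

For $i<k$, the part of $P$ from $x_i$ to $x_{i+1}$ has $\ell$-length at least $\rho(x_i)/2$. Otherwise $\rho$ would exceed $\rho(x_i)/2$ throughout this part. The part would then avoid $R$ and have $\ell^*$-length less than $1$, contrary to the choice of $P_i$. Hence $\sum_i\rho(x_i)\le2\ell(P)$.

Each $P_i$ has at most $2h$ hops, and the cluster $C$ of each of them has $\rho(C)\le3\rho(x_i)$. The hops of $P$ therefore give a walk $C_1,\ldots,C_j$ in $\hat G$ with
$$\sum_i\rho(C_i)\le12h\,\ell(P).$$
This walk has length at most $\ell(P)+6\sum_i\rho(C_i)\le c\,\ell(P)$, where $c:=1+72h$.

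Apply this to a shortest path from a cluster $C$ to $R$. It shows that $\delta(C)\le c\rho(C)$ for every $C$. Now apply it to a shortest path $P$ between two terminals. The walk projects to a walk in $N$ of length at most
$$c\,\ell(P)+2\sum_i\delta(C_i)\le(c+24ch)\,\ell(P).\qquad∎$$

### 5.2 Low-Treewidth Embeddings

The treewidth bound in the next theorem is that of Chang et al. [6]; the running time is new. We route each path through the earliest part that it meets, an idea used for metrics by Bourneuf and Pilipczuk [5].

**Theorem 11.** *There is an $O(\varepsilon^{-4}n)$ time algorithm that, given $\varepsilon\in(0,1)$ and a connected $n$-vertex edge-weighted planar graph $G$ of diameter $D$, computes a weighted graph $\Gamma$ on $V(G)$ and a tree decomposition of $\Gamma$ of width $O(\varepsilon^{-4})$ such that, for all $u,v\in V(G)$,*
$$d_G(u,v)\le d_\Gamma(u,v)\le d_G(u,v)+\varepsilon D.$$

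*Proof.* Let $D'\in[D/2,D]$ be the eccentricity of any vertex, and apply Theorem 2 with $\Delta:=\varepsilon D'/2$. Every shortest path has at most $L=O(1/\varepsilon)$ hops, so $\hat G$ has diameter less than $L$. Choose a *centre* in each cluster.

Bose et al. [4] give a linear-time algorithm that, given a triangulation and a rooted spanning tree, partitions the vertices into *tripods* so that the quotient has treewidth at most $3$. Each tripod is a union of at most three upward paths. Apply it to a triangulation of $\hat G$, padded with extra vertices if it has fewer than three, and a breadth-first spanning tree. Each tripod then contains $O(L)$ clusters.

In linear time [3] we find a supergraph $H$ of the quotient and an ordering of the tripods such that the earlier neighbours of each tripod in $H$ form a clique of size at most $3$. Let $W(Y)$ be the set of tripods that can be reached from $Y$ by at most $L$ edges of $H$, each leading to an earlier tripod. In particular, $Y\in W(Y)$. We need three standard facts.

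1. *If $Y'$ is the earliest tripod on a walk from $Y$ to $Y'$ with at most $L$ edges, then $Y'\in W(Y)$.* An interior tripod that is later than both its neighbours on the walk can be skipped, since those neighbours are equal or adjacent.
2. *If $Y'\in W(Y)$ and $Y'\ne Y$, then $Y'\in W(p(Y))$, where $p(Y)$ is the latest earlier neighbour of $Y$.* Indeed, $p(Y)$ is equal or adjacent to every earlier neighbour of $Y$.
3. *$|W(Y)|\le\binom{L+3}{3}$* (Grohe et al. [13]). Let $Y^\circ$ be the earliest neighbour of $Y$ that precedes $Y$. The members of $W(Y)$ later than $Y^\circ$ are all adjacent to $Y^\circ$, and the other members are reached from $Y^\circ$ in at most $L-1$ steps. If $g(k,L)$ is the maximum of $|W(Y)|$ for cliques of size at most $k$, then $g(k,L)\le g(k-1,L)+g(k,L-1)$ and $g(0,L)=g(k,0)=1$.

For each tripod $Y'$, let $G_{Y'}$ be the subgraph of $G$ induced by the clusters in those tripods $Y$ for which $Y'\in W(Y)$. By fact 3, these subgraphs have total size $O(L^3n)$ and can be built in that time. For each centre $z$ in $Y'$, compute distances from $z$ in $G_{Y'}$. Add to $\Gamma$ an edge from $z$ to every other vertex reached, with the computed distance as its length. This takes $O(L^4n)$ time, and $d_\Gamma\ge d_G$.

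Let $P$ be a shortest $uv$-path, let $Y'$ be the earliest tripod that it meets, and let $x$ be a vertex of $P$ in $Y'$. Every subpath of $P$ that ends at $x$ has at most $L$ hops. By fact 1, $P$ lies in $G_{Y'}$. So does the cluster of $x$. Routing through the centre of this cluster gives
$$d_\Gamma(u,v)\le\ell(P)+2\Delta\le d_G(u,v)+\varepsilon D.$$

Finally, use the tree on the tripods in which $p(Y)$ is the parent of $Y$. The bag of $Y$ consists of all centres in the tripods of $W(Y)$. For each vertex $v$ in $Y$ that is not a centre, attach a leaf whose bag is the bag of $Y$ together with $v$. Every edge of $\Gamma$ lies in a bag, and by fact 2 the bags containing any one vertex form a subtree. Each bag has size $O(L^4)$. ∎
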